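# The Latency Needed to Approach Ergodic Capacity with Delayed Channel State Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** A transmitter that learns the state of a block-fading channel only after each slot can still approach the ergodic capacity $C_{\rm erg}$, but it pays in latency. We determine this price over all codes. Let $H$ be the signal-to-noise ratio of a slot. Under an average latency of $T$ slots, the smallest gap to capacity is $e^{-2C_{\rm erg}T+o(T)}$. Under a deadline of $D$ slots, it is $(\mathbb E[1/(1+H)])^{D+o(D)}$. For a source of constant rate $C_{\rm erg}-\epsilon$, learning the state late adds $(1+o(1))\ln(1/\epsilon)/C_{\rm erg}$ slots to the optimal end-to-end delay. A layered form of the backtrack retransmission request (BRQ) protocol attains all three limits. One feedback bit per slot already makes the gap exponentially small in the average latency. In contrast, for protocols that work in separate cycles of mean length $T$, the optimal gap in Rayleigh fading is $(1+o(1))/(2T\ln T)$, which ordinary BRQ attains.

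## I. Introduction

Channel state information at the transmitter (CSIT) often arrives too late to describe the slot in which it is used. With prior CSIT, the transmitter matches its rate to each slot, and every bit is decoded in the slot in which it is sent. With delayed CSIT, it must send first and repair afterwards. This is the task of hybrid automatic repeat request (HARQ) protocols.

At fixed transmit power, the ergodic capacity is the same in both cases. What late information costs is therefore time, and the basic question is how long a bit must remain undecoded if the throughput is to be close to capacity. This paper answers that question asymptotically, with converses that place no restriction on the code.

### A. Prior work

Caire and Tuninetti [3] showed that incremental redundancy approaches the ergodic capacity as the number of rounds grows. Wu and Jindal [4] studied the speed of this convergence.

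One line of work improves the throughput by letting packets share a slot. Szczecinski et al. [5] use time sharing and adapt the lengths of the retransmissions to delayed CSIT. Steiner and Shamai [6] combine HARQ with superposition coding. Jabi et al. [7] optimize time sharing and superposition of two packets numerically. Erez, Trott and Wornell [8] adapt a layered rateless code to delayed feedback. Our protocols are built from the same components: superposition, time sharing and successive cancellation.

A second line encodes old and new data jointly. It includes Popovski's BRQ protocol [2] and cross-packet and layer-coded HARQ [9], [10]. The work closest to ours is that of Trillingsgaard and Popovski [1]. Under a condition satisfied by Rayleigh fading, they prove that BRQ is optimal among zero outage protocols that decode all their bits together at the end of a cycle. They suggest that layered transmission might do better. We know of no earlier result that determines the rate of convergence to capacity over all protocols.

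Two further ideas come from elsewhere. Shrinking the receiver's uncertainty geometrically is a classical feature of feedback coding [11], [12]. The entropy power step in our converse is Bergmans' [13], and its linearization is the Gaussian strong data processing inequality [14].

### B. The backtrack retransmission protocol

BRQ fixes a threshold $b$. Before each slot, it adds new bits until the receiver's unresolved information equals $C(b)$, where $C(h)=\frac12\ln(1+h)$. Everything is decoded at the first slot whose gain exceeds $b$. The mean cycle length and the mean latency of a bit both equal $T=1/\mathbb P[H>b]$. By [1, Th. 3], the gap to capacity is

$$g(b)\triangleq\mathbb E\big[(C(H)-C(b))^+\big].\tag{1}$$

In Rayleigh fading, this is asymptotic to $1/(2T\ln T)$.

The convergence is slow because old bits must wait for a rare strong slot. We keep the admission rule of BRQ, but superimpose the pending packets in order of age. With the right powers, the unresolved information $x$ of the oldest packets evolves so that $e^{2x}-1$ is divided by at least $1+H$ in every slot. No throughput is lost in doing so. The small remainder is then cleared at negligible cost.

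### C. Contribution

Theorems 4 and 5 give the exact exponent of the gap to capacity under an average latency constraint and under a deadline. Theorem 6 gives the cost of delayed CSIT when queueing time is counted as well. Theorem 7 shows that binary feedback suffices for exponential convergence.

Theorem 8 treats the layering question of [1] in that paper's own measure, the mean cycle length. In Rayleigh fading, no code improves the leading term of the BRQ gap. The exponential gain therefore requires releasing old bits while newer ones are still pending.

*Notation.* Information is measured in nats. We write $\mathsf H$ for entropy, $x^+=\max\{x,0\}$, $[i{:}j]=\{i,\dots,j\}$ and $X^t=(X_1,\dots,X_t)$. Implied constants depend only on the fading distribution.

## II. System Model

We use the channel of [1]. A slot has $n$ channel uses, and

$$\mathbf Y_t=\sqrt{H_t}\,\mathbf X_t+\mathbf Z_t,\qquad \|\mathbf X_t\|^2\le n,$$

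with independent noise vectors $\mathbf Z_t\sim\mathcal N(\mathbf 0,\mathbf I_n)$. The gains $H_t$ are independent copies of $H$ and are known at the receiver.

We assume that $H$ has finite moments of all orders, and a density that is positive on $(0,\infty)$ and bounded on $[1,\infty)$. This covers Rayleigh, Rician, Nakagami and lognormal fading. In Rayleigh fading, $H$ is exponential with mean $\Gamma$. Put

$$C_{\rm erg}=\mathbb E[C(H)],\qquad \rho=\mathbb E\Big[\frac1{1+H}\Big].$$

The data are independent uniform bits $B_1,B_2,\dots$. The *size* of a set $\mathcal S$ of bit indices is $\langle\mathcal S\rangle=|\mathcal S|(\ln2)/n$.

**Definition 1.** An $N$-slot protocol specifies the following for each $n$.

- Admission counts $A_1\le\dots\le A_N\le rn$, where $A_t$ is a function of $H^{t-1}$ and $r$ does not depend on $n$.
- Encoders that compute $\mathbf X_t$ from $(B^{A_t},H^{t-1},\mathbf Y^{t-1})$.
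- Disjoint release sets $\mathcal S_t\subseteq[1{:}A_t]$, where $\mathcal S_t$ is a function of $H^t$.
- Decoders that estimate $B_{\mathcal S_t}$ from $(\mathbf Y^t,H^t)$.

The probability that some released bit is wrong must vanish as $n\to\infty$.

As in [1], admissions and releases are determined by the gains. The codes are arbitrary. Bits may be released out of order or dropped, and the encoder may see the outputs of earlier slots. Our converses allow all of this, while our constructions release bits in order and use only the delayed gains.

A bit $i$ admitted in slot $s$ and released in slot $t$ has *latency* $\ell_i=t-s+1$. Let $\mathcal S=\bigcup_t\mathcal S_t$. The *throughput* and the *average latency* are

$$\liminf_{n\to\infty}\frac{\mathbb E\langle\mathcal S\rangle}{N}\qquad\text{and}\qquad\limsup_{n\to\infty}\frac{\mathbb E\sum_{i\in\mathcal S}\ell_i}{\mathbb E|\mathcal S|}.$$

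The *gap* is $C_{\rm erg}$ minus the throughput.

**Definition 2.** $\Delta_{\rm av}(T)$ is the infimum of the gap over all $N$ and all protocols with average latency at most $T$. $\Delta_{\max}(D)$ is the corresponding infimum when every released bit must have latency at most $D$.

Repeating a protocol on fresh bits changes neither its throughput nor its latencies, so $N$ may be taken arbitrarily large.

## III. Achievability and Converse

This section states the two lemmas on which the later results rest. They are proved in Appendices A and B. For $b>0$ and $\gamma\in[0,1]$, define

$$\phi(x)=e^{2x}-1,\qquad \gamma_b(h)=\frac{(1-h/b)^+}{1+h},\qquad \psi_\gamma(x)=-\tfrac12\ln\big(\gamma+(1-\gamma)e^{-2x}\big).$$

The function $\psi_\gamma$ is concave, vanishes at $0$, has slope in $[0,1]$, and satisfies

$$\phi\big(x-\psi_\gamma(x)\big)=\gamma\,\phi(x).\tag{2}$$

All entropies and mutual informations are evaluated for a fixed realization of $H^N$. They are thus functions of the gains, over which $\mathbb E$ averages. For fixed gains, the release sets are deterministic. Define two measures of the capacity wasted in slot $t$:

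$$w_t(h)=C(h)-\tfrac1nI\big(\mathbf X_t;\sqrt h\,\mathbf X_t+\mathbf Z_t\,\big|\,\mathbf Y^{t-1}\big),\qquad v_t=C(H_t)-\tfrac1nI(B_{\mathcal S};\mathbf Y_t|\mathbf Y^{t-1}).$$

The function $w_t(\cdot)$ depends only on $H^{t-1}$. Data processing and the power constraint give $v_t\ge w_t(H_t)$ and $w_t\ge0$. By the chain rule,

$$\sum_{t\le k}v_t=\sum_{t\le k}C(H_t)-\langle\mathcal S\rangle+\tfrac1n\mathsf H(B_{\mathcal S}|\mathbf Y^k).\tag{3}$$

If $W$ consists of bits released by slot $k$, then $\frac1n\mathsf H(W|\mathbf Y^k)$ is bounded and has vanishing mean, by Fano's inequality. Hence a protocol with gap $\Delta$ satisfies

$$\limsup_{n\to\infty}\frac1N\sum_{t\le N}\mathbb E[v_t]\le\Delta.\tag{4}$$

**Lemma 1 (converse).** *Fix a protocol, the gains, a slot $t$ and any finite collection $W$ of data bits. Let $x=\frac1n\mathsf H(W|\mathbf Y^{t-1})$ and $x'=\frac1n\mathsf H(W|\mathbf Y^t)$. Then $w_t$ is nondecreasing, and for every $b>0$, with $\gamma=\gamma_b(H_t)$,*

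$$\phi(x')\ge\gamma\,\phi(x)-2(1-\gamma)\,w_t(b).\tag{5}$$

*Remark 1.* Since $w_t$ is nondecreasing and independent of $H_t$,

$$\mathbb E[w_t(b)]\le\mathbb E[v_t]\,/\,\mathbb P[H\ge b].\tag{6}$$

An efficient protocol must therefore be prepared for a strong slot. By (5), it then cannot resolve any set of bits quickly in an ordinary slot.

For achievability we use *schedules*. Packet $s$ is admitted in slot $s$ with a bounded rate $R_s\ge0$. In slot $t$, each pending packet $s$ has a private fraction $\alpha_{s,t}$ of the channel uses, with $\beta_t=\sum_s\alpha_{s,t}\le1$. On the remaining, shared part, the packets are superimposed with powers $p_{s,t}$ of sum at most one. All choices for slot $t$ are functions of $H^{t-1}$.

Packet $s$ earns the *credit*

$$J_{s,t}=\alpha_{s,t}C(H_t)+(1-\beta_t)\Big[C\Big(H_t\sum_{k\ge s}p_{k,t}\Big)-C\Big(H_t\sum_{k>s}p_{k,t}\Big)\Big].$$

Its *unresolved information* is given by $u_{s,s}=R_s$ and $u_{s,t+1}=(u_{s,t}-J_{s,t})^+$. It is released as soon as this quantity is zero and every older packet has been released or was dropped before slot $s$. A dropped packet is never sent again or released, and we set its unresolved information to zero.

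**Lemma 2 (achievability).** *For every $N$-slot schedule and every $\delta\in(0,1)$, there is a protocol with the same admission and release times in which packet $s$ carries $\lfloor(1-\delta)nR_s/\ln2\rfloor$ bits. Its encoder needs no feedback beyond what determines the schedule.*

## IV. Full Delayed CSIT

We first specify the protocol. Let $x_{s,t}=\sum_{k\le s}u_{k,t}$ be the unresolved information of packet $s$ and all older packets. *Layered BRQ* with threshold $b$ chooses $R_t$ and the powers so that

$$x_{t,t}=C(b),\qquad \sum_{k\le s}p_{k,t}=\Big(1+\frac1b\Big)\big(1-e^{-2x_{s,t}}\big)\quad\text{for }s\le t.\tag{7}$$

These powers are nonnegative and sum to one. The private fractions will depend on the latency constraint.

**Lemma 3.** *For any choice of private fractions, layered BRQ satisfies*

$$\phi(x_{s,t+1})\le\frac{1+\beta_tH_t}{1+H_t}\,\phi(x_{s,t}),\qquad s\le t.\tag{8}$$

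*Moreover, slot $t$ reduces the total unresolved information by at least $(1-\beta_t)\,C(\min\{H_t,b\})$.*

*Proof.* Let $h=\min\{H_t,b\}$ and $\gamma=\gamma_b(h)$. Then $1-\gamma=(1+1/b)\,h/(1+h)$, and (7) gives

$$C(h)-C\Big(h\sum_{k>s}p_{k,t}\Big)=\psi_\gamma(x_{s,t}).$$

Credits increase with the gain, so $J_{s,t}\ge(1-\beta_t)[\psi_\gamma(x_{s,t})-\psi_\gamma(x_{s-1,t})]$. The right side is at most $u_{s,t}$, because $\psi_\gamma$ has slope at most one. Summing over packets gives

$$x_{s,t+1}\le x_{s,t}-(1-\beta_t)\,\psi_\gamma(x_{s,t}).$$

For $s=t$ this is the second claim, since $\psi_\gamma(C(b))=C(h)$. Convexity of $\phi$ and (2) give $\phi(x_{s,t+1})\le((1-\beta_t)\gamma+\beta_t)\,\phi(x_{s,t})$. Now (8) follows from $\gamma\le1/(1+H_t)$. ∎

The total reduction of unresolved information cannot exceed the total admitted rate. Suppose that the packets pending at time $N$ have mean total rate $o(N)$, and that the mean rate dropped per slot is at most $\Delta_{\rm drop}$. Lemmas 2 and 3 then show that, as $\delta\to0$ and $N\to\infty$, the gap is at most

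$$g(b)+C_{\rm erg}\sup_t\mathbb E[\beta_t]+\Delta_{\rm drop}.\tag{9}$$

For small $\theta>0$, let $b(\theta)$ solve $g(b)=\theta$. Since $g(b)\le\mathbb E[H^{k+1}]/b^k$ for every $k$, we have $\ln b(\theta)=o(\ln(1/\theta))$. In Rayleigh fading, $b(\theta)=O(\ln(1/\theta))$.

### A. Average latency

**Theorem 4.** *As $T\to\infty$,*

$$\Delta_{\rm av}(T)=e^{-2C_{\rm erg}T+o(T)}.$$

*In Rayleigh fading, $\ln\Delta_{\rm av}(T)=-2C_{\rm erg}T+O(\ln T)$. Layered BRQ attains these bounds without dropping packets, apart from those pending at time $N$.*

*Remark 2.* By Little's law, the theorem says that operating within $\Delta$ of capacity requires about $\frac n2\log_2(1/\Delta)$ bits to be pending on average. To first order, this number does not depend on the fading distribution.

*Proof.* Fix a small $\theta$ and put $b=b(\theta)$. Give packet $s$ the private fraction $\alpha_{s,t}=u_{s,t}$ when $x_{s,t}\le\theta$, and none otherwise. Then $\beta_t\le\theta$.

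Let $\xi_t=\ln\frac{1+H_t}{1+\theta H_t}$. We have $0\le\xi_t\le\ln(1+H_t)$ and $\mathbb E\xi_t\ge2C_{\rm erg}-\theta\,\mathbb EH$. Since $\phi(x_{s,s})=b$, (8) shows that $x_{s,t+1}\le\theta$ once $\xi_s+\dots+\xi_t\ge\ln(b/\theta)$. After that, packet $s$ is released no later than the first slot with $C(H_t)\ge1$.

Lorden's inequality [15] states that a random walk with nonnegative steps $\xi$ passes a level $a$ in at most $a/\mathbb E\xi+\mathbb E\xi^2/(\mathbb E\xi)^2$ steps on average. Hence, given $H^{s-1}$, the mean latency of packet $s$ is at most

$$T_\theta=\frac{\ln(b/\theta)}{2C_{\rm erg}}+O(1).\tag{10}$$

By Markov's inequality, the packets pending at time $N$ have mean total rate at most $C(b)T_\theta(1+\ln N)=o(N)$. Since $R_s$ is a function of $H^{s-1}$, the average latency is at most $T_\theta+o(1)$ as $N\to\infty$. By (9), the gap is $O(\theta)$. Solving (10) for $\theta$ gives both upper bounds. The converse is proved in Appendix C. ∎

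### B. Strict deadline

**Theorem 5.** *As $D\to\infty$,*

$$\Delta_{\max}(D)=\rho^{D+o(D)}.$$

*In Rayleigh fading, $\ln\Delta_{\max}(D)=D\ln\rho+O(\ln D)$. Layered BRQ attains these bounds and drops at most a fraction $\rho^{D+o(D)}$ of the admitted bits.*

*Remark 3.* In Rayleigh fading, $\rho=2C_{\rm erg}/\Gamma$. At 10 dB, the asymptotic reduction of the gap per slot is a factor of about $5.0$ under a deadline and $7.5$ under an average constraint.

*Proof.* Let $F(y)=\mathbb P[C(H)<y]$. Define $K_1=1$ and $K_{j+1}=K_j/F(1/K_j)$. Since $F(1)<1$, we have $K_j\to\infty$, and hence $K_{j+1}/K_j\to\infty$. The least $m$ with $K_{m+1}\ge\rho^{-D}$ is therefore $o(D)$. In Rayleigh fading, $F(y)=O(y)$, so $K_j$ grows doubly exponentially and $m=O(\ln D)$.

Put $b=b(\rho^D)$. Call $s+D-m,\dots,s+D-1$ the *final slots* of packet $s$. In its $j$th final slot, the packet requests the private fraction $K_ju_{s,t}$.

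A *reset* occurs at the start of a slot if the requests sum to more than $1/D$, or if a packet is still unresolved after its last final slot. A reset drops all pending packets before the new one is admitted. If there is no reset, the requests are granted. Thus $\beta_t\le1/D$, and every released packet has latency at most $D$.

Let $U_s$ be the unresolved information of packet $s$ at the start of its first final slot. By (8) and $\phi(x)\ge x$,

$$\mathbb E[U_s]\le b\,(\rho+1/D)^{D-m}\le b\,e^{1/\rho}\rho^{D-m}\triangleq\bar U.$$

The $j$th request is at most $K_jU_s$. It is nonzero only if, for each $i<j$, the $i$th final slot had capacity below $1/K_i$. This event is independent of $U_s$ and has probability $\prod_{i<j}F(1/K_i)=1/K_j$. Each request therefore has mean at most $\bar U$, and the requests in one slot have mean sum at most $m\bar U$. Likewise, a packet remains unresolved after all its final slots with probability at most $1/K_{m+1}\le\rho^D$.

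By Markov's inequality, a given slot begins with a reset with probability at most $Dm\bar U+\rho^D$. A reset drops at most $D$ packets, each of rate at most $C(b)$. Hence (9) gives

$$\Delta_{\max}(D)\le\rho^D+C_{\rm erg}\,m\bar U+D\,C(b)\big(Dm\bar U+\rho^D\big).$$

The estimates for $m$ and $b$ give both upper bounds and the bound on dropped bits. The converse is proved in Appendix C. ∎

### C. A constant-rate source

So far, data have been available on demand. Now let them arrive at rate $R=C_{\rm erg}-\epsilon$, so that $A_t=\lfloor tnR/\ln2\rfloor$. Let $Q_t=tR-\langle\mathcal S_1\cup\dots\cup\mathcal S_t\rangle$ be the backlog. In accordance with Little's law, a mean end-to-end delay $T$ is *achievable* if, for arbitrarily large $N$, some protocol satisfies

$$\limsup_{n\to\infty}\frac1N\sum_{t\le N}\mathbb E[Q_t]\le R\,(T-1).$$

Let $T_{\rm del}(\epsilon)$ be the infimum of the achievable delays.

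With prior CSIT, the smallest backlog is that of the queue

$$q_0=0,\qquad q_t=\big(q_{t-1}+R-C(H_t)\big)^+.\tag{11}$$

Its delay is $T_{\rm prior}(\epsilon)=1+\mathbb E[q_\infty]/R$, where $q_\infty$ has the stationary distribution.

**Theorem 6.** *As $\epsilon\to0$,*

$$T_{\rm del}(\epsilon)-T_{\rm prior}(\epsilon)=(1+o(1))\,\frac{\ln(1/\epsilon)}{C_{\rm erg}}.$$

*Proof.* Run the protocol of Theorem 4 with $\theta=\delta=\epsilon^2$. Fill its packets from a first-in first-out buffer, padding with zeros when necessary. By (10), the time spent in packets adds at most $(1+o(1))\ln(1/\epsilon)/C_{\rm erg}$ to the mean delay. It remains to show that the mean buffer content is at most $\mathbb E[q_\infty]+O(1)$.

By Lemma 3, packet $t+1$ has room, up to rounding, for at least

$$\tilde C_t=(1-\epsilon^2)^2\,C(\min\{H_t,b\}),$$

and $\mathbb E[C(H_t)-\tilde C_t]=O(\epsilon^2)$. Let $S_k$ and $\tilde S_k$ be the random walks with steps $R-C(H_t)$ and $R-\tilde C_t$. Then $\mathbb E[q_\infty]=\mathbb E\sup_{k\ge0}S_k$, and the mean buffer content is at most $\mathbb E\sup_{k\ge0}\tilde S_k$.

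Spitzer's identity [16] states that $\mathbb E\sup_{k\ge0}S_k=\sum_{k\ge1}\mathbb E[S_k^+]/k$. The two means therefore differ by at most

$$\sum_{k\ge1}\frac1k\,\mathbb E\big[(\tilde S_k-S_k)\mathbf 1\{\tilde S_k>0\}\big]\le O(\epsilon^2)\sum_{k\ge1}\mathbb P[\tilde S_{k-1}>-R].$$

Here we used symmetry in the $k$ steps and the fact that a step is at most $R$. The drift of $\tilde S_k$ is at most $-\epsilon/2$. Chernoff's bound, with $e^{-y}\le1-y+y^2/2$ for $y\ge0$, gives $\mathbb P[\tilde S_{k-1}>-R]=O(e^{-c\epsilon^2k})$ for some $c>0$. The difference is thus $O(1)$. The converse is proved in Appendix C. ∎

## V. Finite Number of Feedback Messages

The powers in (7) depend on the exact gains. We now show that exponential convergence survives with the smallest nontrivial feedback alphabet.

**Theorem 7.** *There is a constant $c>0$ such that, for all large $T$, a gap of $e^{-cT}$ is achievable with average latency at most $T$ and one feedback bit per slot. The packets have a fixed size, at most two share a slot, and none is dropped before time $N$.*

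*Proof.* Let $L$ be large and choose $b$ with $C(b)=L$. Every packet has rate $c_1L$, for a constant $c_1>4$ chosen below. The receiver computes credits and unresolved information $u$ with $\min\{H_t,b\}$ in place of $H_t$. This understates the credits, so Lemma 2 still applies.

A packet passes through three phases, and the first packet starts in phase 2.

1. It is sent beneath its predecessor, with the remaining power, while the predecessor is in phase 3.
2. It is sent alone until a slot ends with $u<4L$.
3. It is sent above its successor with power $1-e^{-2a}$. The level $a$ runs through $L,L/2,\dots,L2^{-\lceil3L\rceil}$. Each level but the last is kept until a slot ends with $u<2a$. The last is kept until a slot ends with $u=0$, and the packet is then released.

The receiver feeds back $1$ when phase 2 or a level ends, and $0$ otherwise. These bits determine the schedule.

*Latency.* Call a slot good if $H_t\ge1$. At level $a$ and truncated gain $h$, the upper packet earns $\psi_{1/(1+h)}(a)\le a$. In a good slot, concavity shows that it earns at least $\psi_{1/2}(1)\min\{a,1\}$.

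Each level is entered with $u<4a$, so it ends within $O(1+a)$ good slots. Phase 3 therefore ends within $M=O(L)$ good slots, where $M$ does not depend on $c_1$. The same holds for phase 1, and phase 2 ends within $\lceil c_1L/C(1)\rceil$ good slots. Given the past at admission, the latency $\ell$ of a packet thus satisfies $\mathbb E[\ell^2]=O(L^2)$.

*Throughput.* The credits in a slot sum to $C(\min\{H_t,b\})$, and $g(b)=O(e^{-2L})$. It remains to bound the credit that a packet earns in excess of its rate.

Call a packet regular if it enters phase 2 with $u\ge4L$. Such a packet enters phase 3 with $u\ge3L$. At each level but the last, it starts every slot with $u\ge2a$ and ends it with $u\ge a$, so this property passes on to the next level. Excess credit therefore arises only in its last slot, and is at most $L2^{-\lceil3L\rceil}\le e^{-L}$.

If a packet is irregular, the capacities summed from its admission to the $M$th good slot exceed $(c_1-4)L$. This is a sum of $M$ independent, identically distributed variables with a finite exponential moment. For large enough $c_1$, Chernoff's bound makes the probability at most $e^{-4L}$. The excess is never more than $L\ell$. By the Cauchy–Schwarz inequality, the mean excess of a packet is at most $e^{-L}+O(L^2e^{-2L})$.

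At most one packet is admitted per slot, and at most two are pending at time $N$. We obtain a gap $O(e^{-L})$ with average latency $O(L)$. ∎

## VI. Comparison with BRQ

The constraint in [1] concerns the length of a whole cycle. A *cycle protocol* is an $N$-slot protocol together with a stopping time $\tau\in[1{:}N]$ of the gains, after which nothing is released. The next cycle starts afresh, so the throughput is $\liminf_n\mathbb E\langle\mathcal S\rangle/\mathbb E[\tau]$. Unlike the protocols of [1], a cycle protocol may decode some layers and discard the rest. Let $\Delta_{\rm cyc}(T)$ be the infimum of the gap over all $N$ and all cycle protocols with $\mathbb E[\tau]\le T$.

**Theorem 8.** *In Rayleigh fading, as $T\to\infty$,*

$$\Delta_{\rm cyc}(T)=\frac{1+o(1)}{2T\ln T}.$$

*Proof.* Take BRQ with $b=\Gamma\ln T$, truncate it after $N$ slots, and let $N\to\infty$. By (1) and the memoryless property, its gap tends to

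$$\frac1T\,\mathbb E\Big[C\Big(\frac H{1+b}\Big)\Big]=\frac{1+o(1)}{2T\ln T}.$$

The converse is proved in Appendix D. ∎

## VII. Discussion and Conclusions

With delayed CSIT, the latency needed to come within $\Delta$ of the ergodic capacity is logarithmic in $1/\Delta$. Near capacity, one slot can divide the quantity $e^{2x}-1$ of a set of bits by about $1+H$, and by no more. Average latency is governed by the typical value of the resulting product, and a deadline by its mean. Protocols that work in separate cycles cannot benefit from this contraction, and among them BRQ is asymptotically optimal in Rayleigh fading.

As in [1], the slots are long and the power constraint applies to each slot. The results are asymptotic in the latency, and we have not found the optimum for each finite $T$ or $D$. The best exponent for a given finite feedback alphabet remains open, as do the extensions to finite blocklength and to multiple transmit antennas.

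## Appendix A: Proof of Lemma 1 (converse)

Write $\mathbf Y(h)=\sqrt h\,\mathbf X_t+\mathbf Z_t$, and define

$$a(h)=C(h)-\tfrac1nI\big(\mathbf X_t;\mathbf Y(h)\,\big|\,W,\mathbf Y^{t-1}\big)=w_t(h)+\tfrac1nI\big(W;\mathbf Y(h)\,\big|\,\mathbf Y^{t-1}\big).$$

The second equality holds because $\mathbf Z_t$ is independent of $(W,\mathbf X_t,\mathbf Y^{t-1})$.

Let $h\le b$. Given $(W,\mathbf Y^{t-1})$, the vector $\mathbf Y(h)$ has the law of $\sqrt{h/b}\,\mathbf Y(b)+\sqrt{1-h/b}\,\mathbf Z'$, with independent standard Gaussian $\mathbf Z'$. The conditional entropy power inequality [13] gives

$$(1+h)\,e^{-2a(h)}\ge\frac hb\,(1+b)\,e^{-2a(b)}+1-\frac hb.$$

Equivalently,

$$a(h)\le\psi_{\gamma_b(h)}\big(a(b)\big).\tag{12}$$

For empty $W$, this yields $w_t(h)\le w_t(b)$.

If $H_t\ge b$, then $\gamma=0$ and (5) is trivial. Otherwise put $w=w_t(b)$. We have $x-x'\le a(H_t)$ and $a(b)\le x+w$. Thus (12) gives $x'+w\ge(x+w)-\psi_\gamma(x+w)$, and (2) gives $\phi(x'+w)\ge\gamma\,\phi(x+w)$. Multiplying by $e^{-2w}$, we obtain

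$$\phi(x')\ge\gamma\,\phi(x)-(1-\gamma)(1-e^{-2w}).$$

This implies (5). ∎

## Appendix B: Proof of Lemma 2 (achievability)

To each triple of packet index, slot and bit string, assign an independent vector of $n$ independent $\mathcal N(0,1-\delta/2)$ entries. In slot $t$, packet $s$ sends the entries of its vector on $\lfloor n\alpha_{s,t}\rfloor$ private positions. It sends them scaled by $\sqrt{p_{s,t}}$ on the $\lfloor n(1-\beta_t)\rfloor$ shared positions.

Fix the gains and the data. By the law of large numbers, the power constraint holds in all slots with probability tending to one. If it fails, we send zero and count an error.

The receiver decodes in order of age and subtracts the packets it has decoded. If the older packets are removed correctly, packet $s$ sees independent Gaussian noise, which includes the younger packets. The noise variance is constant on each of finitely many segments. For $c\in[0,1]$, concavity gives

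$$C\Big(\frac{chp}{1+chz}\Big)\ge c\,C\Big(\frac{hp}{1+hz}\Big)=c\,\big[C(h(p+z))-C(hz)\big].$$

At the release time, the information density of the transmitted codeword, divided by $n$, therefore converges in probability to at least $(1-\delta/2)R_s$. For a nonempty packet, this exceeds the code rate. Shannon's random coding bound then shows that the error probability vanishes.

This holds for all data, including padded data. Take a union bound over the packets, average over the gains by bounded convergence, and select a codebook that is no worse than the average. ∎

## Appendix C: Proofs of Theorems 4–6 (converse parts)

### A. A bound over a window of slots

Let $d$ be a large integer. Define $b_0,\dots,b_{d-1}$ and $\omega(d)$ by

$$\mathbb P[H\ge b_j]=\frac{\rho^{j/2}}d,\qquad \omega(d)=\ln d+\sum_{j<d}\frac1{b_j}.$$

Since $b_j\ge b_0\to\infty$, we have $\omega(d)=o(d)$. In Rayleigh fading, $b_j=\Gamma(\ln d+\frac j2\ln\frac1\rho)$, so $\omega(d)=O(\ln d)$.

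Draw $t$ uniformly from $[d{:}N]$, and let $\mathbb E$ and $\mathbb P$ include this choice. Throughout this appendix, we let $n\to\infty$ and then $N\to\infty$ with all other parameters fixed, and we omit terms that vanish in this limit.

Let $W$ be the bits released by the end of slot $t$. Define

$$x^{(j)}=\tfrac1n\mathsf H(W|\mathbf Y^{t-j}),\qquad \Pi_j=\prod_{i<j}\gamma_{b_i}(H_{t-i}),\qquad \Sigma=\sum_{j<d}C(H_{t-j}).$$

Apply (5) in slot $t-j$ with $b=b_j$, multiply by $\Pi_j$, and sum over $j<d$. The sum telescopes to

$$\Pi_d\,\phi(x^{(d)})\le\Xi\triangleq\phi(x^{(0)})+2\sum_{j<d}\Pi_j\,w_{t-j}(b_j).\tag{13}$$

The mean of $\phi(x^{(0)})$ vanishes by Fano's inequality. For each $t$, the factor $\Pi_j$ is independent of $H^{t-j-1}$ and has mean at most $\rho^j$. For a protocol with gap $\Delta$, (4) and (6) therefore give

$$\mathbb E[\Xi]\le2d\Delta\sum_{j\ge0}\rho^{j/2}=O(d\Delta).\tag{14}$$

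Let $G_0$ be the event that $H_{t-j}<b_j$ for all $j<d$. Then $\mathbb P[G_0]=1-O(1/d)$. On $G_0$, we have $\Pi_d=\Lambda e^{-2\Sigma}$ with $\Lambda=\prod_{j<d}(1-H_{t-j}/b_j)\in(0,1]$. Hence (13) gives

$$e^{-2(\Sigma-x^{(d)})}\le\big(e^{-2\Sigma}+\Xi\big)/\Lambda.\tag{15}$$

To bound the effect of $\Lambda$, note that

$$\mathbb E\Big[\mathbf 1\{H<b\}\ln\frac1{1-H/b}\Big]=O(1/b).$$

Indeed, on $H\le b/2$ the integrand is at most $2H/b$. On $b/2<H\le b-b^{-2}$ it is at most $3\ln b$, and this range has probability $O(b^{-2})$. The remaining range contributes $O(b^{-2}\ln b)$, because the density is bounded there. Thus $\mathbb E[\mathbf 1_{G_0}\ln(1/\Lambda)]=O(\omega(d))$.

Take logarithms in (15), and use Jensen's inequality and $\mathbb E[e^{-2\Sigma}]=\rho^d$. For every event $G\subseteq G_0$, we obtain

$$2\,\mathbb E\big[\mathbf 1_G\,(\Sigma-x^{(d)})\big]\ge\mathbb P[G]\,\ln\frac1{\rho^d+\mathbb E[\mathbf 1_G\,\Xi]}-O(\omega(d)).\tag{16}$$

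### B. Average latency

Consider a protocol with gap $\Delta$ and average latency at most $T$. Let $P_t$ be the size of the set of bits admitted by slot $t$ and released later. Then $\sum_tP_t\le\frac{\ln2}n\sum_{i\in\mathcal S}\ell_i$. By (3), the mean released size is at most $NC_{\rm erg}$, so $\mathbb E[P_t]\le C_{\rm erg}T$.

Bits admitted after slot $t$ are independent of $\mathbf Y^t$ and the earlier bits jointly. Therefore

$$\Sigma-\sum_{j<d}v_{t-j}=\tfrac1nI\big(B_{\mathcal S\cap[1:A_t]};\mathbf Y^t\,\big|\,\mathbf Y^{t-d}\big)\le x^{(d)}+P_t.$$

It follows that $\mathbb E[(\Sigma-x^{(d)})^+]\le C_{\rm erg}T+d\Delta$.

Choose $d=\lceil4C_{\rm erg}T/\ln(1/\rho)\rceil$. We may assume that $d\Delta\le1$. Apply (16) with $G=G_0$, and use (14) and $\mathbb P[G_0]=1-O(1/T)$. This gives

$$\rho^d+O(d\Delta)\ge e^{-2C_{\rm erg}T-O(\omega(d))}.$$

The term $\rho^d\le e^{-4C_{\rm erg}T}$ is negligible, so $\Delta\ge e^{-2C_{\rm erg}T-O(\omega(d))}$. This completes the proof of Theorem 4. ∎

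### C. Strict deadline

Take $d=D$ and $s=t-D+1$. Every bit of $\mathcal S$ admitted by slot $s$ belongs to $W$. Hence

$$x^{(D)}\ge\tfrac1nI(B_{\mathcal S};\mathbf Y_s|\mathbf Y^{s-1})=C(H_s)-v_s.$$

Since $\phi(x)\ge x$ and $\Pi_D\le1$, (13) and (14) give $\mathbb E[\Pi_D\,C(H_s)]=O(D\Delta)$.

On the other hand, $\mathbb E[\gamma_b(H)]\ge\rho-1/b$, so independence gives

$$\mathbb E[\Pi_D\,C(H_s)]\ge\mathbb E\big[C(H)\gamma_{b_{D-1}}(H)\big]\prod_{j<D-1}\Big(\rho-\frac1{b_j}\Big)\ge\rho^De^{-O(\omega(D))}.$$

Thus $\Delta\ge\rho^De^{-O(\omega(D))}$. This completes the proof of Theorem 5. ∎

### D. A constant-rate source

Let $\Theta=Q_t-q_t$, with $q_t$ as in (11). Since the mean of $q_t$ tends to $\mathbb E[q_\infty]$, it suffices to prove that $\mathbb E[\Theta]\ge(1-o(1))\ln(1/\epsilon)$. We may assume that $\mathbb E[\Theta]\le\ln(1/\epsilon)$.

Let $B$ denote all the data, and put $e_s=sR-\frac1nI(B;\mathbf Y^s)\ge0$. Then

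$$e_s=e_{s-1}+R-C(H_s)+w_s(H_s).$$

Comparison with (11) shows that $z_s=e_s-q_s$ is nonnegative, and that

$$z_s=z_{s-1}+w_s(H_s)\quad\text{whenever }q_s>0.\tag{17}$$

The size of $W$ is at most $\frac1nI(B;\mathbf Y^{t-j})+x^{(j)}$ for every $j$. Taking $j=0$ and $j=d$ gives

$$\Theta\ge z_t-x^{(0)},\qquad \Theta\ge z_t+\Sigma-\sum_{j<d}w_{t-j}(H_{t-j})-x^{(d)}.\tag{18}$$

In particular, $\mathbb E[z_t]\le\ln(1/\epsilon)$.

We next show that very little is wasted while the queue is long. Let $\sigma^2$ be the variance of $C(H)$, and put

$$\lambda=\frac1{\epsilon\ln(1/\epsilon)},\qquad M=\Big\lfloor\frac{\lambda^2}{8\sigma^2}\Big\rfloor,\qquad d=\Big\lceil\frac{2\ln(1/\epsilon)}{\ln(1/\rho)}\Big\rceil.$$

For small $\epsilon$, we have $\epsilon M\le\lambda/2$. Given $H^s$ with $q_s\ge\lambda$, Kolmogorov's maximal inequality shows that the queue stays positive for $M$ more slots with probability at least $1/2$. In that case, by (17), the waste $w_s(H_s)$ is counted in each of $z_s,\dots,z_{s+M}$. Summing over $s$ gives

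$$\mathbb E\big[w_t(H_t)\mathbf 1\{q_t\ge\lambda\}\big]\le\frac2M\,\mathbb E[z_t]=O\big(\epsilon^2\ln^3(1/\epsilon)\big).\tag{19}$$

The same bound holds with $t-j$ in place of $t$, for $j<d$.

Let $G$ be the event that $G_0$ occurs and $q_{t-j}\ge2\lambda$ for all $j\in[0{:}d]$. By Kingman's heavy-traffic theorem [17], $\epsilon q_\infty$ converges in law to an exponential variable with mean $\sigma^2/2$. Hence $\mathbb P[q_{t-d}\ge3\lambda]\to1$. Also $\mathbb P[\Sigma>\lambda]\le dC_{\rm erg}/\lambda\to0$. It follows that $\mathbb P[G]\to1$.

If $q_{s-1}\ge2\lambda$ and $C(H_s)\le\lambda$, then $q_s\ge\lambda$. Since $\mathbb P[C(H)>\lambda]=O(e^{-2\lambda})$, we have $\mathbb P[H\ge b_j,\ C(H)\le\lambda]\ge\frac12\mathbb P[H\ge b_j]$ for all $j<d$. Arguing as in (6), we get from (19)

$$\mathbb E\big[w_{t-j}(b_j)\,\mathbf 1\{q_{t-j-1}\ge2\lambda\}\big]=O\big(d\rho^{-j/2}\epsilon^2\ln^3(1/\epsilon)\big).$$

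As in (14), this gives $\mathbb E[\mathbf 1_G\,\Xi]=O(\epsilon^2\ln^4(1/\epsilon))$. Moreover, $\rho^d\le\epsilon^2$.

On $G$, (17) and (18) give $\Theta\ge\Sigma-x^{(d)}$. Outside $G$, we have $\Theta\ge-x^{(0)}$, whose mean vanishes. Now (16) yields $2\,\mathbb E[\Theta]\ge(1-o(1))\ln(1/\epsilon^2)$. This completes the proof of Theorem 6. ∎

## Appendix D: Proof of Theorem 8 (converse)

Let $\kappa=1/\ln T$. Consider a cycle protocol with $\mathbb E[\tau]\le T$ and gap $\Delta$. We may assume that $T\Delta\le\kappa/2$. Define

$$x_s=\tfrac1n\mathsf H(B_{\mathcal S}|\mathbf Y^s),\qquad V=\sum_{s\le\tau}v_s,\qquad U=\sum_{s\le\tau}w_s(H_s+1).$$

By (3), Wald's identity and Fano's inequality, we can take $n$ so large that

$$\mathbb E[x_\tau]\le\kappa^3,\qquad \mathbb E[V]\le T\Delta+\kappa^3\le\kappa.$$

Both $w_s$ and the event $\{\tau\ge s\}$ are determined by $H^{s-1}$. Shifting the exponential density by one therefore gives $\mathbb E[U]\le e^{1/\Gamma}\mathbb E[V]$. All estimates below are uniform over the protocol.

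*A maximal inequality.* Let $\bar w_s(h)$ be the average of $w_s(h+\tilde H)$ over an independent copy $\tilde H$ of $H$. By the memoryless property, for every $h\ge0$,

$$\mathbb E[w_s(H_s)\,|\,H^{s-1}]\ge\mathbb P[H\ge h]\,\bar w_s(h).$$

Since $\bar w_s$ is nondecreasing, the set $\{h:\bar w_s(h)\ge\mu\}$ is a half-line or is empty, for any $\mu>0$. Let $h$ decrease to its left end, and sum over $s\le\tau$. This gives

$$\mu\,\mathbb P\big[\bar w_s(H_s)\ge\mu\text{ for some }s\le\tau\big]\le\mathbb E[V].\tag{20}$$

We show that the probability in (20) tends to one for some $\mu=(1-o(1))\kappa/2$.

*The end of a cycle.* Put $\bar h=\Gamma\ln(T/\kappa)$. With probability $1-o(1)$, all of the following hold:

$$U,V\le\kappa^{3/4},\qquad x_\tau\le\kappa^2,\qquad C(H_1)>\sqrt\kappa,\qquad \max_{s\le\tau}H_s\le\bar h.$$

The bounds on $U$, $V$ and $x_\tau$ follow from Markov's inequality. The last bound fails with probability at most $Te^{-\bar h/\Gamma}=\kappa$. We work on the event that they all hold.

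Let $k\le\tau$ be the largest index for which $\Sigma\triangleq\sum_{s=k}^\tau C(H_s)$ exceeds $\sqrt\kappa$. The capacities of slots $k+1,\dots,\tau$ then sum to at most $\sqrt\kappa$. In each of these slots, apply (5) with $b=H_s+1$. Here $\gamma=e^{-4C(H_s)}$ and $1-\gamma\le4\sqrt\kappa$. Iterating backwards from $\tau$ gives

$$\phi(x_k)\le e^{4\sqrt\kappa}\big(\phi(x_\tau)+8\sqrt\kappa\,U\big)=O(\kappa^{5/4}).$$

The chain rule gives $x_{k-1}\ge\Sigma-V$, and we have $1+H_k\le e^{2\Sigma}$. Since $1-e^{-2\Sigma}\ge\sqrt\kappa$ for large $T$,

$$\frac{\phi(x_{k-1})}{1+H_k}\ge e^{-2V}-e^{-2\Sigma}\ge(1-2\kappa^{1/4})(1-e^{-2\Sigma}).$$

Now apply (5) in slot $k$ with $b=H_k+\tilde H$, and average over $\tilde H$. With $f(h)=\mathbb E[\tilde H/(h+\tilde H)]$, this gives

$$2\bar w_k(H_k)\ge(1-2\kappa^{1/4})(1-e^{-2\Sigma})\,f(H_k)-O(\kappa^{5/4}).$$

The function $f$ is decreasing, and $f(h)\sim\Gamma/h$ as $h\to\infty$. There are two cases.

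- If $H_k\le\kappa^{-1/4}$, then $(1-e^{-2\Sigma})f(H_k)\ge\sqrt\kappa\,f(\kappa^{-1/4})$, which exceeds $\kappa$ for large $T$.
- If $H_k>\kappa^{-1/4}$, then $e^{-2\Sigma}\le\kappa^{1/4}$ and $f(H_k)\ge f(\bar h)=(1-o(1))\kappa$.

In both cases, $\bar w_k(H_k)\ge(1-o(1))\kappa/2$. By (20), $T\Delta+\kappa^3\ge(1-o(1))\kappa/2$, which proves the theorem. ∎
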